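\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{eth}{ETH for PPAD}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Mux}{\textsc{Mux}}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Zero}{\textsc{Zero}}
\newcommand{\Local}{\textsc{Local}}
\newcommand{\EOL}{\textsc{End-of-Line}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{Treewidth Determines the Complexity of \\ Approximate Nash Equilibria in Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a lower bound for approximating Nash equilibria in polymatrix games that holds on every graph. Under the exponential time hypothesis for PPAD, there is an absolute constant $\varepsilon_0>0$ such that, on any graph of treewidth $k$, finding an $\varepsilon_0$-Nash equilibrium with $m$ actions per player takes time $m^{\Omega(k\log m/\mathrm{polylog}\,k)}$. A dynamic program matches the exponent up to factors polylogarithmic in the treewidth and the maximum degree.

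These bounds show how far the algorithm of Barman, Ligett, and Piliouras for trees can be extended. Under a nonuniform hardness assumption for PPAD, a class of graphs admits a quasi-polynomial time approximation scheme if and only if its treewidth is polylogarithmic.
\end{abstract}

\section{Introduction}

In a polymatrix game the players are the vertices of a graph, and each player collects the payoffs of the two-player games on her edges. Computing a Nash equilibrium of such a game is PPAD-complete~\cite{DGP,CDT}, even with a constant additive error $\varepsilon$~\cite{Rub15,DFHM}. It is therefore natural to ask which networks make the problem tractable.

The positive answers begin with trees~\cite{KLS}. Barman, Ligett, and Piliouras~\cite{BLP} gave a quasi-polynomial time approximation scheme (QPTAS) for normalized polymatrix games on trees. For constant degree and $n\le m$ players, its running time is the bound $m^{O(\log m/\varepsilon^2)}$ of Lipton, Markakis, and Mehta~\cite{LMM} for two players with $m$ actions. Ortiz and Irfan~\cite{OI} and Deligkas, Fearnley, and Savani~\cite{DFS17} gave schemes for tree-like graphs when the number of actions is small. Approximation is essential here, since exact equilibria are PPAD-hard on trees~\cite{DFS20}.

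The lower bounds for constant $\varepsilon$ concern particular graphs. On a single edge, Rubinstein~\cite{Rub16} proved a bound of $m^{\log^{1-o(1)}m}$ under the exponential time hypothesis (ETH) for PPAD, and Golowich~\cite{Gol} recently treated vanishing $\varepsilon$. The quasilinear PCP theorem for PPAD, conjectured in~\cite{BPR} and proved in the preprint~\cite{OAI}, gives nearly exponential bounds on the graphs that its reduction constructs. These results leave open whether some other structural property of a network could be as useful as small treewidth. For exact constraint satisfaction, Marx~\cite{Marx} showed that none is. His argument does not apply to approximate equilibria, where a solution always exists and every player may err.

\paragraph{\bf Results.}
We show that every graph is essentially as hard as its treewidth permits. There is an absolute constant $\varepsilon_0$ with the following property. For any graph $G$ of treewidth $k$ and any $m$ above a constant, \EOL{} instances of size
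\[ \Omega\left(\frac{k\log^2 m}{\mathrm{polylog}\,k}\right) \]
reduce to finding an $\varepsilon_0$-Nash equilibrium of an $m$-action game on $G$ (Theorem~\ref{thm:main}). The reduction is unconditional and assumes nothing else about $G$. We also give a deterministic algorithm whose running time is $m^{O(k\log(m\Delta)\log^3(2\Delta)/\varepsilon^2)}$ times a polynomial, where $\Delta$ is the maximum degree (Theorem~\ref{thm:alg}). Under the hypotheses stated in Section~\ref{sec:prelim} and Corollary~\ref{cor:classes}, we obtain the following.
\begin{itemize}
\item On every fixed graph, the running time must be $m^{\Omega(k\log m/\mathrm{polylog}\,k)}$. The cost of treewidth and the cost of~\cite{LMM} multiply in the exponent.
\item A class of bounded-degree graphs admits running time $f(G)\,m^{O(\log m)}$ for every constant $\varepsilon$ if and only if it has bounded treewidth.
\item An arbitrary class of graphs admits a QPTAS if and only if it has polylogarithmic treewidth.
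\end{itemize}
We normalize the total payoff of each player but allow unequal weights on her edges. For the equal weights used in~\cite{BLP}, the second statement holds unchanged, and the third holds for classes closed under deleting edges. We do not determine the optimal dependence on $\varepsilon$, or classify equal-weight games on other classes.

\paragraph{\bf Techniques.}
A graph of large treewidth may consist mostly of very long paths. A tight bound must send about $\log^2 m$ bits through each player on such a path, although every player can corrupt a constant fraction of what she carries. We store these bits as a matrix in a tensor code. One player randomizes over its rows and the next over its columns. A row and a column always meet, so best responding corrects errors and they do not accumulate. This combines birthday repetition~\cite{AIM,BPR} with the row-versus-column test~\cite{PS} and with computation on encoded matrices in the style of Spielman~\cite{Spi}.

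A mixed strategy need not be close to any codeword, and then it carries nothing. We therefore use three-valued logic, as in \textsc{Pure-Circuit}~\cite{DFHM}, but with a long word on each wire. We show that a \emph{constant} number of such gates captures \EOL. The circuit moves forward or backward along the line according to a control signal, in a discrete version of the construction of Hirsch, Papadimitriou, and Vavasis~\cite{HPV}. Finally, we route the circuit through $G$ with constant congestion, using~\cite{CC,HKPS}. No PCP theorem is needed.

\section{Notation and Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$. A polymatrix game on an $n$-vertex graph $G$ has $m\ge2$ actions per player and nonnegative $m\times m$ matrices $A_{p,q},A_{q,p}$ for each edge $pq$. Under a mixed profile $x$, player $p$ receives $\sum_q x_p^TA_{p,q}x_q$. Her \emph{regret} is the most she can gain by deviating, and $x$ is an \emph{$\varepsilon$-Nash equilibrium} if all regrets are at most $\varepsilon$.

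\begin{definition}[Normalized game]
Let $w_{p,q}$ be the largest entry of $A_{p,q}$. The game is \emph{normalized} if $\sum_q w_{p,q}\le1$ for every $p$. It is \emph{degree-normalized} if $w_{p,q}\le1/\deg(p)$ for all $p,q$.
\end{definition}

\paragraph{\bf End-of-Line.}
An instance consists of Boolean circuits $S_0,P_0:\{0,1\}^\nu\to\{0,1\}^\nu$ of fan-in two. Its size $N$ is the total number of inputs, outputs, and gates. There is an edge $u\to v$ if $u\ne v$, $S_0(u)=v$, and $P_0(v)=u$. The string $0$ has an outgoing edge and no incoming edge. The task is to find another string with exactly one incident edge.

\begin{eth}
For some $\gamma>0$, no randomized algorithm solves \EOL{} in time $O(2^{\gamma N})$.
\end{eth}
The version in~\cite{BPR} allows a polylogarithmic loss in the exponent. Under that version, the exponent in Corollary~\ref{cor:fixed} loses a factor $\mathrm{polylog}(k\log m)$.

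\paragraph{\bf Codes.}
Let $\F$ be the field with $256$ elements. For linear codes $C_1,C_2\subseteq\F^L$, write $C_1\otimes C_2$ for the set of matrices with columns in $C_1$ and rows in $C_2$. Let $\pi:\F^L\to\F^K$ keep the first $K$ coordinates.

\begin{lemma}\label{lem:codes}
There are constants $0<\delta,\rho\le1/2$ such that, for all large $K$, one can construct in randomized polynomial time linear codes $M,C_1,C_2\subseteq\F^L$ with $L=O(K)$, and $L\times K$ matrices $E,E_1,E_2$ of rank $K$, that satisfy the following with probability at least $0.9$.
\begin{enumerate}
\item[(a)] We have $\pi E=I$ and $\im E_j\subseteq C_j$. Every coordinatewise product of one, two, or three vectors of $\im E$ lies in $M$.
\item[(b)] The codes $M,C_1,C_2$ have distance at least $\delta L$.
\item[(c)] Suppose $Q$ has columns in $C_1$, $R$ has rows in $C_2$, and they differ in a $\sigma$ fraction of entries. Then some $Z\in C_1\otimes C_2$ differs from $Q$ in at most a $\sigma/\rho$ fraction of columns.
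\end{enumerate}
\end{lemma}
\begin{proof}
Level $e$ of the Garcia--Stichtenoth tower over $\F$ has genus $g\le16^e$, a rational place $P_\infty$, and at least $L=15\cdot16^e$ other rational places~\cite{GS}. The evaluation codes of the spaces $\mathcal L(jP_\infty)$ can be constructed in polynomial time~\cite{Shum}. Take the least $e$ with $16^e\ge K$, and let $j=K+g-1$. The code of $\mathcal L(jP_\infty)$ has dimension at least $K$. After reordering coordinates, a $K$-dimensional subcode has a generator matrix $E$ with $\pi E=I$. The code $M$ of $\mathcal L(3jP_\infty)$ contains the required products and has distance at least $L-3j\ge L/2$.

Let $C_1,C_2$ be independent random codes of dimension $\lfloor L/2\rfloor$. With probability tending to one, they have linear distance and satisfy (c), by Kalachev and Panteleev~\cite[Theorem~1 and Lemma~1]{KP}.
\end{proof}

A \emph{block} is a matrix $X\in\F^{K\times K}$, and its encoding is $\Enc(X)=EXE^T$. Distinct encodings differ in at least $\delta L$ rows.

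\paragraph{\bf Graphs of Large Treewidth.}
We use three results. Each comes with a randomized polynomial-time algorithm.
\begin{enumerate}
\item[(G1)] \cite[Theorem~3.5]{CC} There are constants $c_1,c_2$ such that, if $w,r>2$ and $k/\log^{c_1}k>c_2wr^{48}$, every graph of treewidth $k$ contains a strong path-of-sets system of width $w$ and length $r$. Such a system provides disjoint vertex sets $S_1,\dots,S_r$, subsets $A_i\subseteq S_i$ of size $w$, and $w$ disjoint \emph{horizontal} paths, each with one vertex in every $A_i$. Any two disjoint subsets of $A_i$ of equal size can be joined by disjoint paths inside $S_i$.
\item[(G2)] \cite{KRV} Suppose that in each round one player bisects a set of even size $w$, and an opponent adds a perfect matching across the bisection. The first player can force edge expansion $\Omega(1)$ in $O(\log^2w)$ rounds.
\item[(G3)] \cite[Theorem~1.2]{CN} There is a constant $c_3$ such that a $w$-vertex graph of edge expansion $\alpha\in(0,1)$ and maximum degree $r$ contains, as a minor, every graph with at most $\alpha^3w/(c_3r^5\log^2w)$ vertices and edges.
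\end{enumerate}

\section{A Lower Bound for Every Graph}

We reduce \EOL{} to a circuit on words, cut the words into blocks, implement the block gates by small games, and place these games in $G$. All implicit constants in this section are absolute.

\paragraph{\bf Word Circuits.}
A \emph{word} is an element of $\F^W$. A map from $O(1)$ words to a word is \emph{local} if each output coordinate depends on $O(1)$ input coordinates and each input coordinate affects $O(1)$ output coordinates.

\begin{definition}[Word circuit]\label{def:circuit}
A word circuit has bit wires and word wires. Each wire is an output of exactly one gate, and cycles are allowed. A \emph{solution} gives each wire either a value of its type, in which case the wire is \emph{clean}, or the symbol $\bot$. It must obey these rules, and outputs are otherwise unconstrained.
\begin{itemize}
\item $\neg,\wedge,\vee$: if the clean inputs determine the Boolean output, the output has that value.
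\item $\Split(c)=(c_1,c_2,c_3,c_4)$: if the bit $c$ is clean, all $c_i$ equal $c$. In every case, $c_i\ne0$ implies $c_{i+1}=1$.
\item $\Mux(c;X,Y)$: the output is $X$ if $c=1$ and $X$ is clean, and it is $Y$ if $c=0$ and $Y$ is clean. If $X$ and $Y$ are clean and equal, the output is $X$, whatever $c$ is.
\item $\Test(X)=(Y,t)$: if $X$ is clean, then $Y=X$ and $t=1$. In every case, $t\ne0$ implies that $Y$ is clean.
\item $\Zero(X)$: if $X$ is clean, the output is the truth value of $X=0$.
\item $\Local$: if all inputs are clean, the output is a specified local map of them. Constants are the case of no inputs.
\end{itemize}
\end{definition}
Throughout, $c\ne0$ means $c\in\{1,\bot\}$. Note that at least one of the outputs $c_1,c_2$ of a \Split{} gate is clean. We write $[\,\cdot\,]$ for a subcircuit that computes a predicate on clean inputs; for example, $[X=Y]=\Zero(X-Y)$.

We first subdivide the line so that each step is local. A similar use of partial transcripts appears in~\cite{Rub16}.

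\begin{lemma}\label{lem:line}
There is a constant $c_0$ such that an \EOL{} instance of size $N$ and any $W\ge c_0N$ yield a directed graph $\Gamma$ on a subset of $\F^W$ with the following properties. In-degrees and out-degrees are at most one, and a source $o$ is known. Every sink, and every source other than $o$, gives a solution of the instance. Membership in $\Gamma$, and the successor $S$ and predecessor $P$ of a vertex, are computed on clean inputs by acyclic word circuits with $O(1)$ gates. Here $S$ fixes sinks and $P$ fixes sources.
\end{lemma}
\begin{proof}
Build a circuit of size $\ell=O(N)$, with fan-in and fan-out two, that maps $u$ to $S_0(u)$, $P_0(u)$, and two bits saying whether $u$ has an outgoing and an incoming edge. Let $T(u)\in\{0,1\}^\ell$ list its inputs and gate values in topological order. Let $T_j(u)$ be $T(u)$ with all symbols after the $j$th replaced by a blank $*\in\F\setminus\{0,1\}$, and write $\varnothing$ for the all-blank string. Delete the isolated vertices of the instance, and replace each edge $u\to v$ by the path
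\begin{align*}
(T(u),\varnothing)&\to(T(u),T_1(v))\to\dots\to(T(u),T(v))\\
&\to(T_{\ell-1}(u),T(v))\to\dots\to(T_1(u),T(v))\to(T(v),\varnothing).
\end{align*}
Pad these pairs with zeros to length $W$. Each interior pair determines its edge, so the resulting graph $\Gamma$ is a subdivision. Take $o=(T(0),\varnothing)$.

For an edge $u\to v$, each symbol of $T(v)$ is determined by at most two earlier symbols of $T(v)$ or by one symbol of $T(u)$. The same holds with $u$ and $v$ exchanged. A pair $(x,y)$ is a vertex in three cases:
\begin{itemize}
\item $x=T(u)$, $u$ is not isolated, and $y=\varnothing$;
\item $x=T(u)$, $u$ has an outgoing edge, and $y=T_j(S_0(u))$ with $j\ge1$;
\item $y=T(v)$, $v$ has an incoming edge, and $x=T_j(P_0(v))$ with $j\ge1$.
\end{itemize}
Each case, together with correct padding, says that a certain local map vanishes. So membership takes $O(1)$ gates.

The successor fills the first blank of $y$, erases the last symbol of $x$, outputs $(y,\varnothing)$, or does nothing. Each of these maps is local. The choice depends only on $y_\ell$, $x_2$, and the outgoing-edge bit of $x$, so it is made by $O(1)$ gates. Likewise, the predecessor erases the last symbol of $y$, fills the first blank of $x$, maps $(T(v),\varnothing)$ to $(T_1(P_0(v)),T(v))$, or does nothing. The choice depends only on $y_1$, $x_\ell$, and the incoming-edge bit of $x$.
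\end{proof}

\begin{lemma}\label{lem:word}
There is a word circuit with $O(1)$ gates and a wire $u$ such that, in every solution, $u$ is a sink of $\Gamma$ or a source other than $o$.
\end{lemma}
\begin{proof}
The state consists of words $U^1,U^2,V^1,V^2$. Let $(Y^j,t^j)=\Test(U^j)$, let $u=Y^1$, and let
\[ a=t^1\wedge t^2\wedge[Y^1=Y^2]\wedge[Y^1\in\Gamma]. \]
The gate rules give two facts.
\begin{enumerate}
\item[(i)] If $U^1=U^2$ is a vertex, then $u$ is that vertex and $a=1$.
\item[(ii)] If $a\ne0$, then $u$ is a vertex, and it equals each $U^j$ that is clean.
\end{enumerate}
Obtain $v$ and $b$ from $V^1,V^2$ in the same way. A subscript on a bit will denote an output of a \Split{} gate applied to it. The remaining wires are, for $j=1,2$,
\begin{align*}
z&=a_1\wedge[u=o], & s&=z\vee\big((a_1\vee b_1)\wedge s_3\big),\\
\alpha&=s_1\vee(s_2\wedge[u=v]), & \beta&=s_1\vee(s_2\wedge[u\ne v]),
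\end{align*}
\vspace{-2em}
\begin{align*}
U^j&=\Mux\big(s_4;\ \Mux(b_2;\ \Mux(\alpha_j;v,P(v)),\ u),\ o\big),\\
V^j&=\Mux\big(s_4;\ \Mux(a_2;\ \Mux(\beta_j;S(u),u),\ v),\ o\big).
\end{align*}
Informally, the state moves forward when $s$ is high, moves backward when $s$ is in the middle, and is reset to $o$ when $s$ is low.

Fix a solution, and call it \emph{active} if $a_1\ne0$ or $b_1\ne0$. If $s\ne0$, the solution is active. We use the following observation twice.

\smallskip\noindent
$(\dagger)$ \emph{Suppose the solution is active, $s_4=1$, and $\alpha=\beta$ is clean. Then $a=1$ and $u$ is a vertex. It is a sink if $\alpha=1$ and a source if $\alpha=0$.}

\smallskip\noindent
Indeed, suppose $a_1\ne0$. Then $u$ is a vertex and $a_2=1$, so $V^1=V^2$ is a vertex and $b=1$. Hence $b_2=1$, so $U^1=U^2$ is a vertex and $a=1$. The case $b_1\ne0$ is symmetric. If $\alpha=1$, the equations now read $v=S(u)$ and $u=v$. If $\alpha=0$, they read $v=u$ and $u=P(v)$. This proves $(\dagger)$.

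\smallskip\noindent\emph{Case 1: $s_2\ne0$.}
Then $s_3=s_4=1$ and $s\ne0$, so the solution is active. We claim that $a=1$ or $b=1$. If $b=0$, then $a_1\ne0$ and $U^1=U^2=u$, so $a=1$. The case $a=0$ is symmetric.

Otherwise $u$ and $v$ are both vertices. If $a_1\ne0$, then $a_2=1$. One of $\beta_1,\beta_2$ is clean, so one of $V^1,V^2$ is a clean element of $\{u,S(u)\}$. By (ii), $v\in\{u,S(u)\}$. If $b_1\ne0$, we similarly get $u\in\{v,P(v)\}$. Thus either $u=v$, or $u\to v$ is an edge. Also, $s_2=\bot$ implies $s_1=0$. There are four possibilities:
\[
\begin{array}{c|cc}
 & u=v & u\to v\\ \hline
s_2=1 & \alpha=1,\ \ U^1=U^2=u & \beta=1,\ \ V^1=V^2=v\\
s_2=\bot & \beta=0,\ \ V^1=V^2=v & \alpha=0,\ \ U^1=U^2=u
\end{array}
\]
In each entry the middle \Mux{} has two equal clean inputs, so its control bit is irrelevant. By (i), the claim follows. Therefore $s=1$ and $\alpha=\beta=1$, and $(\dagger)$ shows that $u$ is a sink.

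\smallskip\noindent\emph{Case 2: $s_2=0$.}
Then $s_1=0$, $\alpha=\beta=0$, and $s\ne1$. Hence $z\ne1$. Suppose $z\ne0$. Then $a_1\ne0$, so $u=o$ and $a_2=1$. This gives $V^j=\Mux(s_4;o,o)=o$, so $v=o$ and $b=1$. As $P(o)=o$, we then get $U^j=o$ and $a=1$. Thus $z=1$, a contradiction. So $z=0$.

If $s_4=0$, then $U^1=U^2=o$ and again $z=1$. Hence $s_4\ne0$, and so $s\ne0$. Since $z=0$, this forces $s_3\ne0$, and so $s_4=1$. By $(\dagger)$, $u$ is a source and $a=1$. Finally, $z=0$ shows that $u\ne o$.
\end{proof}

\paragraph{\bf Block Circuits.}
A \emph{block circuit} is defined as in Definition~\ref{def:circuit}, with blocks in place of words. Its \Local{} gates are replaced by constants, column gates, and row gates. A \emph{column gate} takes one or two blocks. When they are clean, column $i$ of its output is $\varphi_i(x_i,y_i)$, where $x_i,y_i$ are the $i$th columns of the inputs and $\varphi_1,\dots,\varphi_K$ are specified polynomial maps of degree at most two. \emph{Row gates} are defined likewise.

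Recall a consequence of K\H{o}nig's edge-coloring theorem: every permutation of a rectangular array is a product of three permutations, acting within rows, within columns, and within rows. So three gates can permute the entries of a block arbitrarily.

\begin{lemma}\label{lem:block}
Let $W=dK^2$, with $d$ a power of two. The circuit of Lemma~\ref{lem:word} can be simulated by a block circuit with $O(d\log 2d)$ gates, in which every wire is read $O(1)$ times.
\end{lemma}
\begin{proof}
Represent a word by $d$ blocks, and regard it as clean when all of them are clean. Apply \Mux{} blockwise, distributing the control bit through a binary tree of Boolean gates. Apply \Zero{} and \Test{} blockwise, and combine the output bits by a tree of $\wedge$ gates. The word rules follow from the block rules. In particular, if the combined bit of \Test{} is not $0$, then no block bit is $0$, and all output blocks are clean.

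To permute the coordinates of a word, view it as a $d\times K^2$ array whose rows are the blocks. Permutations within blocks take $O(d)$ gates. It remains to permute the $d$ entries at each position of a block. Use a Bene\v{s} network~\cite{Ben} with $O(d\log 2d)$ switches, setting the switches separately for each position. Each output of a switch is an entrywise linear function of two blocks, and so is one column gate.

Now consider a local map. Its dependency graph is a union of $O(1)$ matchings. After forming $O(1)$ permuted copies of the inputs, each output coordinate is therefore a function of the same coordinate in these copies. Over our fixed field this function is a polynomial of bounded degree, with coefficients depending on the coordinate. It is evaluated by $O(1)$ column gates per block.
\end{proof}

\paragraph{\bf Agents.}
We implement block gates with virtual players called \emph{agents}. Fix the constants
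\[ \theta=\frac{\rho\delta^2}{100},\qquad \eta=\frac{\theta}{2},\qquad \xi=\frac{\eta\theta}{16},\qquad \lambda=\frac{\theta}{8},\qquad \varepsilon_1=\lambda\xi. \]
An agent's action consists of an \emph{index} $i\in[L]$ and a value for each of at most four \emph{slots}. The agent has \emph{outputs}, which are specified functions of its action and are either bits or rows in $\F^L$. Each slot reads another agent, its \emph{source}, and receives a score in $[0,1]$. Let $i'$ be the source's index and $r$ its row output. There are three kinds of slots.
\begin{itemize}
\item A \emph{decoding slot} with code $\mathcal D\in\{M,C_1,C_2\}$ holds some $c\in\mathcal D$. It scores $1$ if $c_{i'}=r_i$, and $0$ otherwise.
\item A \emph{testing slot} holds either some $c\in C_1$, scored in the same way, or the value ``reject'', which scores $1-\theta$.
\item A \emph{threshold slot} is specified by a number $t$ and an event depending on the source's action. It holds a bit. The value $1$ scores the indicator of the event, and the value $0$ scores $t$.
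\end{itemize}
To keep indices nearly uniform, we use Alth\"ofer's gadget~\cite{Alt} as in~\cite{BPR}. Each agent has a \emph{guard}, who chooses $T\subseteq[L]$ and receives $\mathbf 1[i\in T]+1-|T|/L$. The agent receives $\mathbf 1[i\notin T]$ plus $\lambda$ times the sum of its scores. An agent randomizes independently of its guard and of each of its sources.

An agent \emph{displays} a matrix $Z$ \emph{with error} $\sigma$ if its row output differs from row $i$ of $Z$ with probability at most $\sigma$. When the error is not mentioned, it is $\eta$.

\begin{lemma}\label{lem:slots}
Suppose all agents and guards have regret at most $\varepsilon_1$.
\begin{enumerate}
\item[(a)] Each index is within total variation distance $\theta$ of uniform.
\item[(b)] If the source of a decoding slot displays $Z$ with error $\delta/6$, and the columns of $Z$ lie in $\mathcal D$, then the slot holds column $i$ of $Z$ with probability at least $1-\eta/4$.
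\item[(c)] If the event of a threshold slot has probability at least $t+\theta/4$ (respectively, at most $t-\theta/4$), the slot holds $1$ (respectively, $0$) with probability at least $1-\eta/4$.
\item[(d)] Suppose the source of a testing slot always outputs a row in $C_2$. If it displays a matrix in $C_1\otimes C_2$, the slot rejects with probability at most $\theta/4$. If the slot rejects with probability at most $\theta$, the source displays some matrix in $C_1\otimes C_2$ with error $\delta/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the distance in (a). The guard can obtain $1+\tau$, so $\Pr[i\in T]-\mathbb E|T|/L\ge\tau-\varepsilon_1$. By switching to a uniform index, the agent gains at least $\tau-\varepsilon_1-4\lambda$. Hence $\tau\le4\lambda+2\varepsilon_1\le\theta$.

An agent can change one slot as a function of its index while keeping the rest of its action. Such a change can therefore raise the expected score of that slot by at most $\varepsilon_1/\lambda=\xi$.

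For (b), fix $i$. The correct column has expected score at least $1-\delta/6$. Any other codeword differs from it at index $i'$ with probability at least $\delta-\theta$, so its expected score is at most $1-(\delta-\theta-\delta/6)$. The gap is at least $\delta/2$. Thus the slot is wrong with probability at most $2\xi/\delta\le\eta/4$. In (c) the gap is at least $\theta/4$, and the error probability is at most $4\xi/\theta=\eta/4$.

For the first part of (d), the correct column scores at least $1-\theta/2$, so the slot rejects with probability at most $2\xi/\theta\le\theta/4$. For the second part, the slot's expected score is at least $1-\theta-\xi$. Hence, with probability at least $1-3\theta$, it holds a codeword that agrees with the source's row. Replace ``reject'' by the zero codeword. Make both indices uniform, keeping the conditional distributions given the indices (chosen arbitrarily for indices of probability zero). By (a), the disagreement probability is now at most $5\theta$.

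Fix the best codeword for each column. This gives a matrix $Q$, with columns in $C_1$, that disagrees with the source's random rows with probability at most $5\theta$. Fixing the best rows in turn and applying Lemma~\ref{lem:codes}(c), we find $Z\in C_1\otimes C_2$ that differs from $Q$ in at most a $5\theta/\rho$ fraction of entries. So the source's random rows differ from $Z$ in at most a $10\theta/\rho$ fraction of entries, in expectation. A wrong row has at least $\delta L$ wrong entries. Returning to the actual index distribution, the row is wrong with probability at most $10\theta/(\rho\delta)+\theta\le\delta/6$.
\end{proof}

A row output has \emph{value} $X$ if the agent displays $\Enc(X)$. By Lemma~\ref{lem:slots}(a), at most one block $X$ qualifies. A bit output has value $c$ if it equals $c$ with probability at least $1-\eta$. In all other cases the value is $\bot$. Part (b) has the following consequence, for any $L\times L$ matrix $\Lambda$:
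\begin{equation}\label{eq:hop}
\text{an agent that decodes $Z$ and outputs $\Lambda$ times its slot displays }(\Lambda Z)^T.
\end{equation}
With $\mathcal D=M$ and $\Lambda=I$ we get a \emph{copy agent}, which turns the value $X$ into $X^T$. Bits are copied by threshold slots with $t=1/2$. The error is again at most $\eta$ after every copy, however long the chain of copies is.

A \emph{module} is a set of $O(1)$ agents arranged in an even number of layers. The first layer reads the inputs, each later layer reads the preceding one, and the last layer supplies the outputs.

\begin{lemma}\label{lem:modules}
Each block gate has a module whose input and output values obey the rule of the gate whenever all agents and guards have regret at most $\varepsilon_1$.
\end{lemma}
\begin{proof}
An output that depends on at most four slots, each wrong with probability at most $\eta/4$, is wrong with probability at most $\eta$. A constant $X$ is produced by an agent that always outputs row $i$ of $\Enc(X)$; it needs no inputs and can be put in the last layer.

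The next three constructions use one agent followed by a layer of copies.

\emph{Boolean gates and} \Mux. The agent copies each input into a slot and applies the gate to the slot values. Each rule relies only on slots with clean sources. For \Mux, the two transpositions cancel.

\Zero. Use a threshold slot with $t=1-\delta/2$ for the event that the source's row is zero. This event has probability at least $1-\eta$ if $X=0$, and at most $1-\delta+\theta+\eta$ if $X$ is any other block.

\Split. Use four threshold slots for the event that the source's bit is $1$, with $t_j=1-j/5$. Let $\mu$ be the probability of this event. A clean input is copied to all four slots. If $c_j\ne0$, then $\mu>t_j-1/10=t_{j+1}+1/10$, so $c_{j+1}=1$.

\emph{Column and row gates.} Let $X'$ be the required output on clean inputs $X,Y$. The first agent decodes both inputs with $M$ and applies $\pi$, obtaining columns $x_i,y_i$ of $XE^T$ and $YE^T$. For $i\le K$, these are the columns of $X$ and $Y$. Each coefficient of $\varphi_i$, as a function of $i\in[K]$, is a vector in $\F^K$. Applying $E$ to these vectors defines $\varphi_i$ for all $i\in[L]$. Let $\Phi$ be the $K\times L$ matrix with columns $\varphi_i(x_i,y_i)$. Its first $K$ columns form $X'$, and its rows lie in $M$ by Lemma~\ref{lem:codes}(a). The agent outputs $E\varphi_i(x_i,y_i)$, and so displays $\Phi^TE^T$, whose columns lie in $M$. A second agent applies \eqref{eq:hop} with $\mathcal D=M$ and $\Lambda=E\pi$. It displays $(E\pi\Phi^TE^T)^T=\Enc(X')$. For a row gate, add a layer of copies before and after a column gate.

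\Test. Let $E_j^-$ be a left inverse of $E_j$. Use a chain of four agents as in \eqref{eq:hop}, with
\[ (\mathcal D,\Lambda)=(M,E_1\pi),\quad(M,E_2\pi),\quad(C_1,EE_1^-),\quad(C_2,EE_2^-). \]
The second agent always outputs a row in $C_2$, and on a clean input $X$ it displays $E_1XE_2^T$. If it displays any $Z\in C_1\otimes C_2$ with error $\delta/6$, then the fourth agent displays $\Enc(E_1^-Z(E_2^-)^T)$. For $Z=E_1XE_2^T$, this is $\Enc(X)$.

Give the third agent an additional testing slot that reads the second. Give the fourth an additional threshold slot, with threshold $1-\theta/2$, for the event that the third does not reject. This slot is the output bit $t$. By Lemma~\ref{lem:slots}(c) and (d), a clean input gives $t=1$. If $t\ne0$, the rejection probability is below $\theta$. Then (d) supplies a matrix $Z$ as above, so the output block is clean.
\end{proof}

\paragraph{\bf Placing the Circuit.}
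A \emph{placement} of a graph $H$ in $G$ assigns an edge $p_vp'_v$ of $G$ to each vertex $v$ of $H$. To each edge $vv'$ of $H$ it assigns a path in $G$ from $p_v$ to $p_{v'}$, possibly of length zero. Its \emph{load} is the largest number of these edges and paths that contain a common vertex. The following lemma adapts the argument of Hatzel, Komosa, Pilipczuk, and Sorge~\cite{HKPS}.

\begin{lemma}\label{lem:place}
For every constant $D$ there are constants $c',\kappa'>0$ with the following property. If $G$ has treewidth $k$, and $H$ has maximum degree $D$ and $h\le c'k/\log^{\kappa'}(2k)$ vertices, then a placement of load at most $2D+1$ can be found in randomized polynomial time.
\end{lemma}
\begin{proof}
Choose an even $w=\Theta(h\,\mathrm{polylog}(2h))$ large enough for the use of (G3) below, and let $r=\Theta(\log^2w)$ be as in (G2). For suitable $c'$ and $\kappa'$, (G1) applies with these parameters. Play the game of (G2) on the horizontal paths. In round $i$, the bisection splits $A_i$ into two halves. Join them by disjoint \emph{matching paths} inside $S_i$, and answer with the resulting matching. After merging parallel edges, we obtain a graph $H'$ on the horizontal paths with degree at most $r$ and expansion $\Omega(1/r)$. By (G3), $H$ is a minor of $H'$.

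For each vertex $v$ of $H$, pick a horizontal path in its branch set, and let $p_vp'_v$ be the first edge of that path. Route each edge of $H$ in $H'$, between the chosen representatives and within the two branch sets. Each vertex and each edge of $H'$ is used by at most $D$ routes. Lift each route to a path of $G$ inside the corresponding horizontal and matching paths. A vertex of $G$ lies on at most one path of each kind, so the load is at most $2D+1$. A placement can be checked, so repetition makes the failure probability small.
\end{proof}

We can now assemble the reduction.

\begin{theorem}\label{thm:main}
There are absolute constants $\varepsilon_0,c,\kappa,m_0>0$ and a randomized algorithm with the following guarantee. Its input is a graph $G$ of treewidth $k\ge1$, an integer $m\ge m_0$, and an \EOL{} instance of size
\[ N\le\frac{c\,k\log^2m}{\log^{\kappa}(2k)}. \]
In time polynomial in $|V(G)|$ and $m$, it outputs a normalized $m$-action polymatrix game on $G$. With probability at least $2/3$, every $\varepsilon_0$-Nash equilibrium of this game can be converted in polynomial time into a solution of the instance. The edges with nonzero payoffs form a subgraph of degree $O(1)$, on which the game is degree-normalized.
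\end{theorem}
\begin{proof}
Let $K=\lfloor c''\log m\rfloor$ for a small constant $c''$, and take $m_0$ large enough for Lemma~\ref{lem:codes}. Let $d$ be the least power of two with $dK^2\ge c_0N$. Build the block circuit of Lemma~\ref{lem:block}. Let $H$ have its gates as vertices, with an edge whenever one gate reads another. Then $H$ has bounded degree and $O(d\log2d)$ vertices.

If $d=1$, place all of $H$ on one edge of $G$. Otherwise $d<2c_0N/K^2=O(ck/\log^\kappa(2k))$, and Lemma~\ref{lem:place} applies when $\kappa=\kappa'+1$ and $c$ is small. In both cases the load is $O(1)$.

Put the module of each gate $v$ on its edge, with odd layers hosted by $p'_v$ and even layers by $p_v$. Its inputs are thus read from $p_v$, and its outputs appear at $p_v$. Carry each wire along its assigned path by copy agents. A path of odd length delivers the transposed block. In that case, insert at the destination the three row and column modules that transpose it back. Host each guard at a neighbor of its agent's host along the same edge or path. Every vertex now hosts $O(1)$ agents and guards. Every payoff term involves two of them that are hosted by adjacent vertices.

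An action of a player of $G$ is a tuple of actions, one for each agent or guard she hosts. There are $2^{O(L)}\le m$ such tuples if $c''$ is small, and we duplicate actions to get exactly $m$. Her payoff is $\omega$ times the sum of their payoffs. Here $\omega>0$ is an absolute constant, small enough to make the game degree-normalized on the bounded-degree subgraph in use. All other payoffs are zero. This defines a normalized polymatrix game on $G$, computable in the stated time.

Let $\varepsilon_0=\omega\varepsilon_1$, and consider an $\varepsilon_0$-Nash equilibrium. A player can change one component of her tuple without affecting the payoffs of her other components. So every agent and guard has regret at most $\varepsilon_1$. Give each circuit wire the value of the module output that produces it. Clean values reach their destinations unchanged, and the only thing any gate rule assumes about its inputs is that some of them have certain clean values. By Lemma~\ref{lem:modules}, we therefore have a solution of the block circuit. By Lemmas~\ref{lem:word} and~\ref{lem:block}, the word $u$ is a sink of $\Gamma$ or a source other than $o$.

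To recover a block of $u$, find for each column the codeword of $M$ with the highest expected score against the agent that outputs this block. The proof of Lemma~\ref{lem:slots}(b) shows that this is the correct column of the encoding, and $|M|$ is polynomial in $m$. Lemma~\ref{lem:line} then gives a solution of the instance. Randomness was used only for the codes and the placement, which both succeed with probability at least $2/3$ in total.
\end{proof}

\begin{corollary}\label{cor:fixed}
Assume ETH for PPAD. There is an absolute constant $c_*>0$ such that, for every graph $G$ of treewidth $k\ge1$, no randomized algorithm finds $\varepsilon_0$-Nash equilibria of normalized $m$-action games on $G$ in time
\[ O\big(m^{\,c_*k\log m/\log^\kappa(2k)}\big). \]
\end{corollary}
\begin{proof}
Given an instance of large size $N$, take the least $m$ allowed by Theorem~\ref{thm:main}. Then $m=2^{O(\sqrt N)}$ and $k\log^2m/\log^\kappa(2k)\le2N/c$. The assumed algorithm would solve the instance in time $2^{O(c_*N+\sqrt N)}$, which contradicts the hypothesis when $c_*$ is small.
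\end{proof}

\section{A Nearly Matching Algorithm}

The algorithm combines sampling~\cite{LMM,BBP} with dynamic programming, as in~\cite{BLP,DFS17}. To handle many actions and large degree together, we store sparse approximations of partial payoff sums.

\begin{theorem}\label{thm:alg}
Given a normalized polymatrix game on a graph of treewidth $k\ge1$ and maximum degree $\Delta$, an $\varepsilon$-Nash equilibrium can be found deterministically in time
\[ m^{O\left(k\log(m\Delta)\log^3(2\Delta)/\varepsilon^2\right)} \]
times a polynomial in the input length.
\end{theorem}
\begin{proof}
Let $\mathcal U$ be the set of uniform distributions on multisets of $t=O(\log(m\Delta)/\varepsilon^2)$ actions. Draw $t$ samples from each strategy of an exact equilibrium. By Hoeffding's inequality, the probability that the payoff of some action of player $p$ changes by more than $\varepsilon/8$ is at most $2me^{-t\varepsilon^2/32}$. This event shares samples with at most $\Delta^2$ others. By the Lov\'asz local lemma, some outcome avoids all these events. Every sampled action was a best response, so we obtain an $\varepsilon/4$-Nash equilibrium in $\mathcal U^n$.

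Compute a tree decomposition of width at most $2k+1$ in time $2^{O(k)}n$~\cite{Kor}. By duplicating bags, make the tree binary and assign each edge of $G$ to a distinct node whose bag contains it. Number the nodes in depth-first preorder. For each player $p$, order her neighbors by the nodes of the corresponding edges. Halving this list repeatedly gives a binary tree of intervals, of depth at most $d=\lceil\log\Delta\rceil$.

Let $\zeta=\varepsilon/(8(d+1))$. For an interval $I$ of player $p$, put $w_I=\sum_{q\in I}w_{p,q}$. For any profile $y$, the vector $\sum_{q\in I}A_{p,q}y_q$ is a convex combination of at most $m\Delta$ fixed vectors in $[0,w_I]^m$, namely the columns of the matrices $(w_I/w_{p,q})A_{p,q}$ with $w_{p,q}>0$. By sampling, it is within $\zeta w_I$ in $\ell_\infty$ of an average of $O(\log m/\zeta^2)$ of these vectors. Let $\mathcal N_I$ be the set of all such averages, or $\{0\}$ if $w_I=0$.

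Consider the constraint system with variables $y_p\in\mathcal U$ and $v_I\in\mathcal N_I$, and with these constraints for each $p$:
\begin{align*}
\|v_I-A_{p,q}y_q\|_\infty&\le\zeta w_I &&\text{if } I=\{q\},\\
\|v_I-v_{I'}-v_{I''}\|_\infty&\le2\zeta w_I &&\text{if $I$ has halves } I',I'',\\
y_p^Tv_I&\ge\max_a\,(v_I)_a-\varepsilon/2 &&\text{if $I$ is the root interval}.
\end{align*}
The $\varepsilon/4$-Nash equilibrium above extends to a solution. Conversely, the weights at each depth sum to at most one. So in any solution the root vector is within $2\zeta(d+1)$ of the true payoff vector. Each regret is then at most $\varepsilon/2+4\zeta(d+1)=\varepsilon$.

It remains to bound the treewidth of the system. Identify $y_p$ with $p$ in the bags. Put $v_I$ at the node of the first element of $I$. If $I$ has halves $I',I''$, add $v_{I''}$ to all bags on the path from its node to the node of $v_I$. Every constraint now lies in a bag, and the paths for player $p$ use only bags containing $p$. The nodes below a tree edge form an interval in preorder. Hence, for each $p$ and each depth, at most two of these paths use that edge. Every bag therefore has $O(k\log2\Delta)$ variables. Each domain has size $m^{O(\log(m\Delta)\log^2(2\Delta)/\varepsilon^2)}$, and the standard dynamic program gives the claimed time.
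\end{proof}

Together, the two theorems classify the tractable classes of networks.

\begin{corollary}\label{cor:classes}
Consider normalized polymatrix games on a class $\mathcal G$ of graphs.
\begin{enumerate}
\item[(a)] Assume ETH for PPAD, and let $\mathcal G$ have bounded degree. For every constant $\varepsilon>0$ there is an algorithm for $\varepsilon$-Nash equilibria with running time $f(G)\,m^{O(\log m)}$ if and only if $\mathcal G$ has bounded treewidth.
\item[(b)] Assume that, for some $\gamma>0$ and all large $N$, \EOL{} requires circuits of size $2^{N^\gamma}$. There is a QPTAS if and only if the $n$-vertex graphs in $\mathcal G$ have treewidth $\log^{O(1)}n$.
\end{enumerate}
For degree-normalized games, (a) holds as stated, and (b) holds if $\mathcal G$ is closed under deleting edges.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:alg} gives both algorithms. For the converse in (a), apply Corollary~\ref{cor:fixed} to a single graph in $\mathcal G$ of sufficiently large treewidth.

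For the converse in (b), suppose that $\varepsilon_0$-Nash equilibria with $m=m_0$ can be found in time $2^{\log^an}$, where $a\ge1$. If the treewidth is not polylogarithmic, then for every $j$ the class contains arbitrarily large graphs with $k>\log^jn$. Hard-wire such a graph into Theorem~\ref{thm:main}. This solves instances of size $N=\lfloor\sqrt k\rfloor$ in randomized time $2^{O(N^{2a/j})}$. Solutions can be verified, so repeating the algorithm and fixing its random bits gives circuits of size $2^{O(N^{2a/j})}$. For $j>2a/\gamma$, this contradicts the assumption.

Finally, dividing all payoffs by $\Delta$ makes a normalized game degree-normalized and changes the accuracy to $\varepsilon_0/\Delta$. This handles (a). For (b), delete the edges whose payoffs are zero and use the last assertion of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AIM} S. Aaronson, R. Impagliazzo, and D. Moshkovitz. AM with multiple Merlins. \emph{CCC}, 2014.
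\bibitem{Alt} I. Alth\"ofer. On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra Appl.}, 1994.
\bibitem{BBP} Y. Babichenko, S. Barman, and R. Peretz. Simple approximate equilibria in large games. \emph{EC}, 2014.
\bibitem{BPR} Y. Babichenko, C. Papadimitriou, and A. Rubinstein. Can almost everybody be almost happy? \emph{ITCS}, 2016.
\bibitem{BLP} S. Barman, K. Ligett, and G. Piliouras. Approximating Nash equilibria in tree polymatrix games. arXiv:1604.02676.
\bibitem{Ben} V. E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{CC} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM}, 2016.
\bibitem{CDT} X. Chen, X. Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. \emph{J. ACM}, 2009.
\bibitem{CN} J. Chuzhoy and R. Nimavat. Large minors in expanders. arXiv:1901.09349.
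\bibitem{DGP} C. Daskalakis, P. Goldberg, and C. Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM J. Comput.}, 2009.
\bibitem{DFHM} A. Deligkas, J. Fearnley, A. Hollender, and T. Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. arXiv:2209.15149.
\bibitem{DFS17} A. Deligkas, J. Fearnley, and R. Savani. Computing constrained approximate equilibria in polymatrix games. arXiv:1705.02266.
\bibitem{DFS20} A. Deligkas, J. Fearnley, and R. Savani. Tree polymatrix games are PPAD-hard. \emph{ICALP}, 2020.
\bibitem{GS} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory}, 1996.
\bibitem{Gol} N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136.
\bibitem{HKPS} M. Hatzel, P. Komosa, M. Pilipczuk, and M. Sorge. Constant congestion brambles. \emph{Discrete Math. Theor. Comput. Sci.}, 2022.
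\bibitem{HPV} M. Hirsch, C. Papadimitriou, and S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity}, 1989.
\bibitem{KP} G. Kalachev and P. Panteleev. Two-sided robustly testable codes. arXiv:2206.09973.
\bibitem{KLS} M. Kearns, M. Littman, and S. Singh. Graphical models for game theory. \emph{UAI}, 2001.
\bibitem{KRV} R. Khandekar, S. Rao, and U. Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 2009.
\bibitem{Kor} T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS}, 2021.
\bibitem{LMM} R. Lipton, E. Markakis, and A. Mehta. Playing large games using simple strategies. \emph{EC}, 2003.
\bibitem{Marx} D. Marx. Can you beat treewidth? \emph{Theory of Computing}, 2010.
\bibitem{OAI} OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, github.com/openai/math, 2026.
\bibitem{OI} L. Ortiz and M. Irfan. FPTAS for mixed-strategy Nash equilibria in tree graphical games and their generalizations. arXiv:1602.05237.
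\bibitem{PS} A. Polishchuk and D. Spielman. Nearly-linear size holographic proofs. \emph{STOC}, 1994.
\bibitem{Rub15} A. Rubinstein. Inapproximability of Nash equilibrium. \emph{STOC}, 2015.
\bibitem{Rub16} A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. \emph{FOCS}, 2016.
\bibitem{Shum} K. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, and V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. \emph{IEEE Trans. Inform. Theory}, 2001.
\bibitem{Spi} D. Spielman. Highly fault-tolerant parallel computation. \emph{FOCS}, 1996.
\end{thebibliography}

\end{document}
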